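# A short proof of Ng's theorem on groups of ribbon knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ng proved that ribbon knots form a subgroup of index two in the group of knots modulo Vassiliev invariants of order at most $n$. We give a short proof that works with arbitrary coefficients. Its geometric core is that a band joining the two components of a trivial link produces a ribbon knot, whichever way the band crosses the link.

## 1. Introduction

Knots are oriented. A knot invariant $v$ with values in an abelian group extends to singular knots by the skein relation $v(K_\times)=v(K_+)-v(K_-)$. It has *order $\le n$* if it vanishes on singular knots with $n+1$ double points. It is *additive*, or *primitive*, if $v(K\#K')=v(K)+v(K')$.

Let $\mathcal V_n$ be the set of knots, with two knots identified when all rational additive invariants of order $\le n$ agree on them. Define $\mathcal G_n$ in the same way, allowing values in all abelian groups. Both are groups under $\#$. Moreover, $\mathcal V_n$ is free abelian, and its rank is the dimension of the space of rational additive invariants of order $\le n$. These facts, due to Gusarov [Gu] and Ng–Stanford [NS], are the setting of the theorem. We reprove them in the appendix.

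**Theorem A** (Ng [N1, Theorems 3.2 and 4.1]). *Let $n\ge2$. In both $\mathcal V_n$ and $\mathcal G_n$, the classes of ribbon knots form a subgroup of index two, namely the kernel of the Arf invariant. In particular, the subgroup $\mathcal R_n\subset\mathcal V_n$ of ribbon classes has the same rank as $\mathcal V_n$.*

The condition $n\ge2$ is necessary, since $\mathcal V_1$ is trivial. Theorem A will follow quickly from its dual form.

**Theorem B.** *An additive invariant of finite order, with values in any abelian group, that vanishes on ribbon knots vanishes on all knots with Arf invariant zero.*

### Previous proofs

I know of two routes to the theorem.

Ng [N1] starts from the calculus of trivalent diagrams and a spanning theorem for trees from [NS]. She rewrites trees as wheels, constructs ribbon knots realizing each wheel and its negative, and evaluates them using a formula of Ohyama. She then builds inverses by induction. Bar-Natan and Ron [BR] found a gap in the index-two step, caused by denominators. Their repair and Ng's addendum [N2] both use a further integrality lemma from [NS].

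The second route uses Habiro's clasper calculus [H]. Surgery on a clasper with a loop preserves concordance [GL, CT1]. Conant and Teichner use such surgeries to match the invariants of any two knots with the same Arf invariant [CT2, Lemma 4.3 and proof of Proposition 3.8]. Schneiderman [Sc] gives a direct proof of a related four-dimensional statement about Whitney towers.

### What is new

The contribution is the proof, which makes three simplifications.

1. **Inverses come from a formula.** Let $K^*$ denote the reversed mirror image of $K$. If $J$ represents the inverse of a ribbon knot $R$, then so does the ribbon knot $R^*\#J\#J^*$.
2. **No diagram has to be realized by a ribbon knot.** We treat the quotient by the ribbon classes as an invariant and lower its order. Denominators never arise, and no integrality lemma is needed.
3. **One band gives all the necessary relations.** The skein relation, applied to a single band, shows that commutators with a repeated letter have weight zero (Lemma 2). This replaces the wheels and their ribbon knots in the first route, and the clasper calculus in the second.

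Some underlying ideas are older. Lemma 1 is a version for words of the tree-spanning theorem of [NS]. Lemma 2 is an elementary counterpart of the principle that concordance does not see diagrams with loops [N1, GL, CT1]. The step $2t=3t=0$ below is the familiar vanishing of unlabelled trees under the antisymmetry and Jacobi relations. All three are proved here.

Besides chord diagrams and the four-term relation, we use only the following classical facts [BL, BN, K, R].

- A band sum of a two-component trivial link is ribbon. So are $K\#K^*$ and connected sums of ribbon knots.
- The coefficient $c$ of $z^2$ in the Conway polynomial is additive of order 2, with weight $1$ on the diagram of two crossing chords. Its reduction modulo 2 is the Arf invariant, which vanishes on ribbon knots and is nonzero on the trefoil.

## 2. Words and commutators

Let $v$ be additive of order $\le n$, and fix an alphabet of $n$ letters. Given a singular knot with $n$ double points, name them by the letters and read along the knot from a base point. This gives a word in which each letter occurs twice, and every such word arises.

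The value of $v$ on the singular knot depends only on this word $w$. Call it $W(w)$, and extend $W$ linearly to integer combinations of such words. Renaming letters or moving the base point does not change $W$. If $W=0$, then $v$ has order $\le n-1$.

Write $[X,Y]=XY-YX$. The function $W$ satisfies two standard relations.

- **Split words.** If $w,w'$ are nonempty and have no common letter, then $W(ww')=0$. Indeed, realize $ww'$ by a connected sum of two singular knots. In the alternating sum of $v(K)+v(K')$ over their resolutions, everything cancels.
- **Four-term relation** [BL, BN]. For distinct letters $a,b$ and words $p,q,r$,
$$W(p\,[a,b]\,q\,a\,r)+W(p\,a\,q\,[a,b]\,r)=0 .$$

A *commutator* is an expression built from letters using only brackets. A single letter counts as a commutator. Abbreviate
$$[x_1,\dots,x_k]=[x_1,[x_2,\dots,[x_{k-1},x_k]\dots]].$$

**Normal form.** *Every commutator is an integer combination of commutators $[x_1,\dots,x_k]$ in the same letters, counted with multiplicity, where $x_k$ is any one of its letters chosen in advance.* Indeed, antisymmetry puts it in the form $\pm[X_1,\dots,X_r,x_k]$ with the $X_i$ commutators. The Jacobi identity $[[X,Y],Z]=[X,Y,Z]-[Y,X,Z]$ then breaks the $X_i$ into letters.

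**Swapping.** Let $L$ be a commutator in distinct letters, one of which is $a$. Let $L'$ be obtained from $L$ by replacing $a$ with $[a,b]$. The four-term relation, applied to each word in the expansion of $L$, gives
$$W(L\,p\,ab\,q)-W(L\,p\,ba\,q)=-W(L'\,p\,a\,q).\tag{1}$$

**Lemma 1.** *Suppose $W(Lu)=0$ whenever the commutator $L$ and the word $u$ each contain every letter exactly once. Then $W=0$.*

*Proof.* We show by downward induction on $k$ that $W(Lu)=0$ whenever $L$ is a commutator in $k$ distinct letters and every letter occurs twice in $Lu$. The case $k=n$ is the hypothesis, and the case $k=1$ is the conclusion.

Let $k<n$. Suppose $a,b$ are adjacent in $u$, where $a$ occurs in $L$ and $b$ does not. Then $L'$ is a commutator in $k+1$ distinct letters. By (1) and induction, swapping $a$ and $b$ does not change $W(Lu)$. Use such swaps to move the letters that occur in $L$ to the front of $u$. Now every word in the expansion of $Lu$ is split, so $W(Lu)=0$. ∎

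## 3. One band

**Lemma 2.** *Suppose $v$ vanishes on ribbon knots. Let $L$ be a commutator containing one letter $b$ twice and every other letter once. Let $u$ be an ordering of the letters other than $b$. Then $W(Lu)=0$.*

*Proof.* By the normal form we may assume $L=[a_1,\dots,a_n,b]$, where $a_1,\dots,a_n$ is an ordering of the whole alphabet, including $b$. Expanding the brackets gives
$$Lu=\sum_{S\subseteq\{1,\dots,n\}}(-1)^{n-|S|}\,w_S .$$
Here $w_S$ lists the $a_i$ with $i\in S$ in increasing order of $i$, then $b$, then the $a_i$ with $i\notin S$ in decreasing order of $i$, and finally $u$.

Take an oriented two-component trivial link $O\cup O'$. Mark a point $b$ on $O'$. Mark points on $O$ so that they spell $u$ when read from a base point $o$. Choose an embedded arc from $o$ to an unmarked point of $O'$ whose interior meets the link only at the marked points, crossing it at $a_1,\dots,a_n$ in that order. Thicken the arc to a narrow band, attached compatibly with the orientations.

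At each marked point, let the band pass either just over or just under the link. The $2^n$ choices give $2^n$ band sums of a trivial link. All are ribbon, so $v$ vanishes on all of them.

Changing "under" to "over" at $a_i$ consists of two successive crossing changes. One is on the outgoing edge of the band, which runs from $O$ to $O'$, and the other is on the returning edge. The edges are antiparallel, so the two changes have opposite signs. By the skein relation,
$$v(\text{over})-v(\text{under})=\pm\bigl(v(\text{double point on outgoing edge})-v(\text{double point on returning edge})\bigr).$$
This identity, including its sign, depends only on the picture near $a_i$. Applying it at all $n$ points turns the alternating sum of the $2^n$ values of $v$ into
$$0=\sum_S(-1)^{n-|S|}\,v(K_S).$$
Here $K_S$ has $n$ double points, and the double point $a_i$ lies on the outgoing edge exactly when $i\in S$.

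Read $K_S$ along the outgoing edge, around $O'$, back along the returning edge, and around $O$. The resulting word is $w_S$. Hence the last sum is $W(Lu)$. ∎

## 4. Proofs of the theorems

**Proof of Theorem B.** Suppose $v$ has order $\le n$, where $n\ge3$. Let a commutator $L$ and a word $u$ each contain every letter once. By (1) and Lemma 2, swapping adjacent letters of $u$ does not change $W(Lu)$. Thus $W(Lu)$ is independent of $u$. Since we may also rename letters, the value
$$t=W([a_1,\dots,a_n]\,u)$$
is the same for all orderings $a_1,\dots,a_n$ of the alphabet.

Antisymmetry in the last two entries gives $2t=0$. The Jacobi identity in the last three entries gives $3t=0$. So $t=0$. By the normal form and Lemma 1, $W=0$, and $v$ has order $\le n-1$.

Repeating this, we find that $v$ has order $\le2$. Take $n=2$ and put $\tau=W(abab)$. The only other diagram with two chords is split, so $v-c\,\tau$ has order $\le1$. An invariant of order $\le1$ is constant, because the word $aa$ is realized by a kink. Evaluating on the unknot gives $v=c\,\tau$. Finally, Lemma 2 gives
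$$0=W([b,[a,b]]\,a)=W(2\,baba-bbaa-abba)=2\tau .$$
Hence $v(K)=0$ whenever $c(K)$ is even. ∎

**Proof of Theorem A.** Let $G$ be $\mathcal V_n$ or $\mathcal G_n$, and write $\langle K\rangle\in G$ for the class of $K$. The set $\mathcal R$ of ribbon classes contains $0$ and is closed under addition.

If $v$ is additive of order $\le n$, so is $K\mapsto v(K^*)$. Therefore $*$ induces an automorphism of $G$. Given a ribbon knot $R$, choose a knot $J$ with $\langle R\rangle+\langle J\rangle=0$. Then $\langle R^*\rangle+\langle J^*\rangle=0$, so
$$-\langle R\rangle=\langle J\rangle=\langle R^*\#(J\#J^*)\rangle\in\mathcal R .$$
Thus $\mathcal R$ is a subgroup.

Since $n\ge2$, the invariant $c$ descends to $G$. So Arf is a surjective homomorphism $G\to\mathbb Z/2$, and its kernel contains $\mathcal R$.

The invariants defining $G$ induce homomorphisms on $G$ that separate its elements. It follows that $K\mapsto\langle K\rangle$ is itself additive of order $\le n$. Theorem B, applied to its composite with $G\to G/\mathcal R$, shows that the kernel of Arf is contained in $\mathcal R$.

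Hence $\mathcal R$ is the kernel of Arf and has index two. A subgroup of finite index has the same rank as the whole group. ∎

**Remark.** The proof of Theorem B uses only band sums of the two-component trivial link. These knots therefore already generate $\mathcal R$ as a group.

## Appendix: the ambient groups

We prove the facts about $\mathcal V_n$ and $\mathcal G_n$ recalled in the introduction. The use of pure braid commutators follows Stanford [St] and Ng–Stanford [NS].

Let $U$ be the abelian group generated by all knots, subject to the relations saying that the tautological map $\phi$ from knots to $U$ is additive of order $\le n$. Then $\mathcal G_n$ is the image $M$ of $\phi$, and $\mathcal V_n$ is the image of $M$ in $U\otimes\mathbb Q$.

Filter $U$ by the number of double points. The filtration is finite, and each successive quotient is generated by finitely many chord diagrams. So $U$ is finitely generated. It now suffices to show that the monoid $M$ is a group. For then $\mathcal G_n=U$, and $\mathcal V_n=U/\text{torsion}$ is free of rank $\dim\operatorname{Hom}(U,\mathbb Q)$.

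Let $H=M\cap(-M)$, and let $v$ be $\phi$ modulo $H$. If $\phi(K)+\phi(K')=h\in H$, then $-\phi(K)=\phi(K')-h\in M$. Thus
$$v(K)+v(K')=0\quad\Longrightarrow\quad v(K)=0.\tag{2}$$

Suppose $v$ has order $\le m$, where $m\ge1$, and let $L,u$ be as in Lemma 1 for an alphabet of $m$ letters. Draw the unknot as a closed braid on $m+1$ strands. In the order of traversal, label the strands by $0$ and then by the letters of $u$. For a pure braid $g$, let $f(g)$ be the value of $v$ after inserting $g$, and extend $f$ linearly.

Let $x_a$ be the standard positive pure braid generator linking strands $0$ and $a$. Let $I$ be the augmentation ideal in the integral group ring of the group generated by the $x_a$. Each $x_a-1$ is a singular braid with one double point, so
$$f(I^{m+1})=0,\qquad f\bigl((x_{a_1}-1)\cdots(x_{a_m}-1)\bigr)=W(a_1\cdots a_m\,u)$$
for every ordering $a_1,\dots,a_m$ of the alphabet.

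Let $g$ be the group commutator in the $x_a$ with the same bracketing as $L$. The identity
$$xyx^{-1}y^{-1}-1=[x-1,\,y-1]\,x^{-1}y^{-1}$$
shows inductively that $g^{\pm1}-1\equiv\pm L \pmod{I^{m+1}}$, where each letter $a$ of $L$ is replaced by $x_a-1$. Since $f(1)=0$, we get $f(g^{\pm1})=\pm W(Lu)$. By (2), $W(Lu)=0$.

Lemma 1 now shows that $v$ has order $\le m-1$. Descending to order $0$ gives $v=0$. So $M=H$ is a group. ∎
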